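\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\W}{\mathscr{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{Rationality of lisse minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

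\begin{abstract}
We show that a lisse simple minimal $W$-algebra, attached to any simple Lie
algebra at a non-critical level $k$, is rational if and only if $k$ is not a
non-negative integer. This settles a conjecture of
Arakawa-Creutzig-Kawasetsu. In types $D$ and $E$ we also classify the simple
modules and compute the extensions between them.
\end{abstract}

\maketitle

\section{Introduction}
The Bershadsky-Polyakov algebra is the case $\g=\mf{sl}_3$ of the
{\em minimal $W$-algebra} \cite{KRW,KW04} of a simple Lie algebra $\g$.
Arakawa \cite{AraBP} proved that its simple quotient is rational at the levels
$p/2-3$, $p=3,5,7,\dots$. This was an instance of the conjecture of
Kac-Wakimoto \cite{KW08} and Arakawa \cite{Ara15} on exceptional $W$-algebras,
which is now a theorem by the work of Arakawa-van Ekeren \cite{AvE} and McRae
\cite{McR}.

Not every lisse ($C_2$-cofinite) minimal $W$-algebra is exceptional. Arakawa and
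Moreau \cite{AM} showed that in types $D_l$, $E_6$, $E_7$, $E_8$ the simple
minimal $W$-algebra is lisse at every integer level $k\geq -2,-3,-4,-6$,
respectively, and asked whether it is rational. Arakawa, Creutzig and Kawasetsu
\cite[Conjecture 1]{ACK} conjectured that, for $D_4$, $E_6$, $E_7$, $E_8$, it is
rational exactly when $k<0$. In type $D$ the answer is known: the algebra
collapses to an integrable affine vertex algebra at $k=-2$, it is rational at
$k=-1$ \cite{Kaw,CFKLN}, and Arakawa, Creutzig, Kontrec, Linshaw and Sopin
\cite{ACKLS} recently proved that it is not rational for $k\geq0$. In type $E$
it is trivial at $k=-h^\vee/6-1$ \cite{AM} and rational at $k=-h^\vee/6$
\cite{Kaw}. The next level was treated by Sun in terms of characters, see
\cite{ACK}. In this article we decide the question for every $\g$ and every
non-critical lisse level.

To state the result, let $\W_k$ be the simple minimal $W$-algebra of $\g$ at
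level $k\neq-h^\vee$. Let $\wh I$ be the Dynkin diagram of $\affg$, with marks
$a_i$, fundamental weights $\Lam_i$ and $\wh\rho=\sum_i\Lam_i$. In types $D$ and
$E$ this diagram is a tree, and we write $w_i=s_0\cdots s_i$ for the product of
the simple reflections along the path from $0$ to $i$. Weights in the statement
are taken modulo $\C\delta$.

\begin{MainTh}
Let $\g$ be a simple Lie algebra and $k\ne-h^\vee$. Assume that $\W_k$ is lisse.
\begin{enumerate}
\item $\W_k$ is rational if and only if $k\notin\Z_{\geq0}$.
\item In types $D$ and $E$, the simple $\W_k$-modules $\bL_{i,\Lam}$ are in
bijection with the pairs $(i,\Lam)$, where $i\in\wh I$ and $\Lam$ is a dominant
integral weight of $\affg$ of level $k+a_i$. The module $\bL_{i,\Lam}$ is the
BRST reduction of the irreducible $\affg$-module of highest weight
$w_i(\Lam-\Lam_i+\wh\rho)-\wh\rho$.
\item In types $D$ and $E$,
\begin{align*}
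\Ext^1_{\W_k}(\bL_{i,\Lam},\bL_{j,\Lam'})\cong
\begin{cases}
\C&\text{if $i$, $j$ are adjacent and $\Lam-\Lam_i=\Lam'-\Lam_j$},\\
0&\text{otherwise}.
\end{cases}
\end{align*}
\end{enumerate}
\end{MainTh}

Thus in types $D$ and $E$ there is one non-semisimple block for each dominant
integral weight of level $k$, and its Ext quiver is the double of $\wh I$. For
$E_8$ and $k=-6,\dots,-1$ we get rational vertex algebras with $1$, $2$, $6$,
$12$, $25$, $44$ simple modules. Parts (2) and (3) also go beyond what is known
in type $D$ for $k\geq0$, where the classification is left conjectural in
\cite[\S8.5]{ACKLS}.

\smallskip
The proof shows that in types $D$ and $E$ the algebra $\W_k$ is defined by the
integrability relations of its currents. This is due to Jin \cite{Jin} for $k<0$
and to \cite{ACKLS} in type $D$ for $k\geq 0$; our argument is independent and
covers type $E$ for $k\geq0$ as well. Taking the trace of a commutator of the
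fields of weight $3/2$, as we do to exclude self-extensions, is a device also used
in these two papers. The study of extensions through Verma modules follows
Gorelik and Kac \cite{GK}. The elements $w_i$ lie in the subregular cell of the
affine Weyl group, which appears in the character formulas of
Bezrukavnikov-Kac-Krylov \cite{BKK}; see also the conjectures of Shan-Yan-Zhao
\cite{SYZ}. Part (3) is an affine counterpart of Petukhov's description
\cite{Pet} of the finite-dimensional modules of finite minimal $W$-algebras by
zigzag algebras.

\section{Minimal $W$-algebras at lisse levels.}
Let $\theta$ be the highest root of $\g$, with $(\theta|\theta)=2$, and put
$\kappa=k+h^\vee\neq0$. Let $\g=\bigoplus_j\g_j$ be the grading by
$\theta^\vee/2$. Denote by $\g^\natural$ the centralizer of the
$\mf{sl}_2$-subalgebra $\langle e_\theta,\theta^\vee,f_\theta\rangle$, by
$\h^\natural=\ker\theta\subset\h$ its Cartan subalgebra, and by
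$a\mapsto a^\natural$ the orthogonal projection $\g_0\to\g^\natural$.

By \cite[Theorem 5.1]{KW04}, the universal minimal $W$-algebra $\W^k$ is freely
generated by currents $J^a$ ($a\in\g^\natural$), primary fields $G^u$
($u\in\g_{-1/2}$) of weight $3/2$, and the conformal vector $\omega$, whose modes
we denote by $L_n$. The currents form an affine Lie algebra $\affg^\natural$ with
cocycle
$(k+h^\vee/2)(a|b)-\frac14\on{tr}_{\g_0}(\on{ad}a\on{ad}b)$. We have
$[J^a_m,G^u_r]=G^{[a,u]}_{m+r}$ and
\begin{align}\label{eq:GG}
\begin{split}
G^u_{(0)}G^v={}&\langle u,v\rangle
\Big(-2\kappa\omega+\sum_s J^{b^s}_{(-1)}J^{b_s}\Big)
+\sum_s J^{[u,z^s]^\natural}_{(-1)}J^{[z_s,v]^\natural}\\
&+2(k+1)\partial J^{[[e_\theta,u],v]^\natural}.
\end{split}
\end{align}
Here $\langle u,v\rangle=(e_\theta|[u,v])$ is non-degenerate, $\{b_s\}$,
$\{b^s\}$ are dual bases of $\g^\natural$, and $\{z_s\}$, $\{z^s\}$ are bases of
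$\g_{1/2}$ dual with respect to $(f_\theta|[\cdot,\cdot])$. Moreover
$G^u_{(1)}G^v$ is a current and $G^u_{(2)}G^v\in\C\1$.

All modules are untwisted. A {\em weight} of a $\W^k$-module is a pair
$(\mu,\Delta)$, where $\mu$ is an $\h^\natural$-weight and $\Delta$ is a
generalized eigenvalue of $L_0$. A {\em highest weight vector} is an eigenvector of
$\h^\natural$ and $L_0$ which is killed by the positive modes of the generators
and by the positive root vectors of $\g^\natural$.

We use the standard finiteness properties of a lisse vertex algebra
\cite{ABD,Miy}, whose proofs apply equally to half-integer gradings. There are
finitely many simple modules. Every finitely generated module has finite length
and is a sum of finite-dimensional generalized eigenspaces of $L_0$, with
eigenvalues bounded below. Hence, if $\W_k$ is lisse, its simple modules are
highest weight modules, and it is rational if and only if $\Ext^1$ vanishes
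between any two of them.

\begin{Pro}\label{Pro:extremal}
Let $x\in\h^\natural$ be such that the eigenvalues of $L_0-J^x_0$ on the span of
the generators are non-negative, and let $v$ be a homogeneous generator with
eigenvalue $0$. If $\W_k$ is lisse, then $(v_{(-1)})^N\1=0$ in $\W_k$ for large $N$.
\end{Pro}
\begin{proof}
The eigenvalues of $L_0-J_0^x$ are non-negative on $\W_k$, and therefore at least
$1$ on $C_2(\W_k)$. So the kernel of this operator embeds in the
finite-dimensional space $\W_k/C_2(\W_k)$. It contains the vectors
$(v_{(-1)})^N\1$, which have distinct conformal weights.
\end{proof}

Suppose that $\g$ is simply laced and $\W_k$ is lisse. Let $\eta$ be the highest
root of a simple ideal of $\g^\natural$, and $k_\eta$ the level of its currents.
Proposition \ref{Pro:extremal} applies to $x=\eta^\vee/2$ and $v=J^{e_\eta}$.
Since
$J^{f_\eta}_1(J^{e_\eta}_{-1})^N\1=N(k_\eta-N+1)(J^{e_\eta}_{-1})^{N-1}\1$, taking
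$N$ minimal gives
\begin{align}\label{eq:int}
k_\eta\in\Z_{\geq0},\qquad (J^{e_\eta}_{-1})^{k_\eta+1}\1=0\quad\text{in }\W_k.
\end{align}

\begin{Th}[{\cite[Theorem 7.1]{AM}}]\label{Th:AM}
In types $D_l$ $(l\geq4)$, $E_6$, $E_7$, $E_8$, the algebra $\W_k$ is lisse if and
only if $k$ is an integer and $k\geq-2,-3,-4,-6$, respectively. In types $C_l$
$(l\geq2)$, $B_3$, $F_4$, it is lisse if and only if $k$ is admissible with
denominator $2$. In type $B_l$ $(l\geq4)$ it is never lisse.
\end{Th}

The next proposition deals with the remaining types.

\begin{Pro}\label{Pro:AG}
Let $\g$ be of type $A$ or $G_2$. If $\W_k$ is lisse, then $k$ is admissible and is
not an integer.
\end{Pro}
\begin{proof}
For $\g=\mf{sl}_2$, $\W_k$ is a simple Virasoro vertex algebra. It is lisse only if
$k+2=p/q$ with coprime $p,q\geq2$, see \cite{Ara12}.

Let $\g=\mf{sl}_n$, $n\geq3$. If $n\geq4$, then $k+1\in\Z_{\geq0}$ by
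\eqref{eq:int}. If $n=3$, the OPE's of the generators $G^\pm$ in \cite{AraBP} give
\begin{align*}
G^-_{3/2}(G^+_{-3/2})^N\1=-N(N-k-2)(N-2k-4)(G^+_{-3/2})^{N-1}\1,
\end{align*}
so $2k+4\in\Z_{>0}$ by Proposition \ref{Pro:extremal} with $v=G^+$. The
non-integral levels satisfying this condition are admissible. So it suffices to
rule out $k\in\Z_{\geq-1}$ for all $n\geq3$.

Let $k\in\Z_{\geq-1}$ and $J=J^a$, where $a=\on{diag}(1,0,\dots,0,1)-\frac2n$.
Then $J_0$ has integer eigenvalues on $\W^k$, and $J$ has level
$\ell=(2k+n)(n-2)/n$. The element $(\theta^\vee+a)/2$ defines an even good grading
for $f_\theta$ with degree zero part $\mf{gl}_{n-1}$. It yields the same vertex
algebra $\W^k$, with Hamiltonian $L_0-\frac12J_0$ \cite{AKM}. The Miura map for
this grading \cite{KW04,Gen}, followed by passage to the simple affine quotient,
is a homomorphism
\begin{align*}
\W^k\to L_{k+1}(\mf{sl}_{n-1})\otimes\pi,
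\end{align*}
where $\pi$ is a Heisenberg vertex algebra. It carries $L_0-\frac12J_0$ to the
standard degree, and $J_0$ to the action of a coweight of $\mf{sl}_{n-1}$ of square
length $(n-2)/(n-1)$. Its image is non-zero, hence maps onto $\W_k$. A weight $\mu$
of $L_{k+1}(\mf{sl}_{n-1})$ in degree $d$ satisfies $|\mu|^2\leq2(k+1)d$
\cite[Proposition 11.4]{Kac}. Hence each joint eigenvalue $(c,\Delta)$ of
$(J_0,L_0)$ on $\W_k$ satisfies
\begin{align}\label{eq:bound}
c^2\leq\ell'(2\Delta-c),\qquad\text{where }\ell'=\frac{(k+1)(n-2)}{n-1}.
\end{align}
Note that $0\leq\ell'<\ell$. As in \cite{AraBP}, let $\psi$ be Li's twist
\cite{Li} along $J$. Its $r$-th power replaces $J_0$ by $J_0+r\ell$ and $L_0$ by
$L_0+rJ_0+r^2\ell/2$. It permutes the finitely many simple modules, so
$\psi^r(\W_k)\cong\W_k$ for arbitrarily large $r$. For such $r$ the pair
$(-r\ell,r^2\ell/2)$ is a joint eigenvalue on $\W_k$. Then \eqref{eq:bound} reads
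$\ell\leq\ell'(1+1/r)$, which is false for large $r$.

Finally let $\g=G_2$, with short simple root $\alpha$ and long simple root $\beta$.
Then $\g^\natural=\langle e_\alpha,\alpha^\vee,f_\alpha\rangle$ has level $m=3k+5$.
Let $u$ be a root vector for $-\beta$, let $u'=[f_\alpha,u]$, and put
\begin{align*}
\mathsf e=J^{e_\alpha}_{-1},\quad \mathsf f=J^{f_\alpha}_1,\quad
\mathsf g=G^u_{-3/2},\quad \mathsf g'=[\mathsf f,\mathsf g]=G^{u'}_{-1/2}.
\end{align*}
The products $G^{u'}_{(r)}G^u$ have weight $2\alpha$, so they vanish for $r\geq1$.
In \eqref{eq:GG} a single term survives, the one in which $z^s$ and $z_s$ are root
vectors for $2\alpha+\beta$ and $\alpha+\beta$. Both brackets in it are non-zero
multiples of $e_\alpha$. Thus $G^{u'}_{(0)}G^u=c\,\mathsf e^2\1$ with $c\neq0$. The
modes of $J^{e_\alpha}$ commute with $\mathsf g$, and $\mathsf g'\1=0$. Therefore
\begin{align*}
\mathsf g'\mathsf g^N\1=cN\,\mathsf e^2\mathsf g^{N-1}\1,\qquad
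\mathsf f\,\mathsf g^N\1=c\binom N2\mathsf e^2\mathsf g^{N-2}\1.
\end{align*}
If $y\in\W^k$ has weight $(r\alpha,r)$ with $r\in\Z_{\geq0}$, then
$\mathsf f^{r+1}y=0$, and so
$\mathsf f^{r+1}\mathsf e\,y=(r+1)(m-r)\mathsf f^{r}y$. By induction on $N$,
\begin{align*}
\mathsf f^{3N}\mathsf g^{2N}\1
=c^N\prod_{r=1}^N\binom{2r}2(3r-1)(3r-2)(m-3r+2)(m-3r+3)\cdot\1.
\end{align*}
By Proposition \ref{Pro:extremal} with $x=\alpha^\vee/2$ and $v=G^u$, the left side
vanishes in $\W_k$ for large $N$. Hence $m\in\Z_{\geq0}$ and
$m\not\equiv2\pmod 3$. Since $k+4=(m+7)/3$, the level is admissible with
denominator $3$.
\end{proof}

\begin{Rem}
According to Theorem 10.4 in the arXiv version of \cite{AM2}, the condition
$3k+5\in\Z_{\geq0}$ would suffice for $\W_k$ to be lisse in type $G_2$. The last
computation shows that integer levels have to be excluded. We do not use that
theorem.
\end{Rem}

From now until the last paragraph of Section \ref{sec:proof}, {\em $\g$ is of type
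$D$ or $E$ and $\W_k$ is lisse}. Then $\kappa$ is a positive integer and
$\g^\natural$ is semisimple.

We call a $\W^k$-module {\em integrable} if it is integrable over $\affg^\natural$.
This holds if and only if the fields $J^{e_\eta}(z)^{k_\eta+1}$ vanish on it, and
then it is completely reducible over $\affg^\natural$ \cite{DLM}. In other words,
the integrable modules are the modules over the quotient $\widetilde\W_k$ of $\W^k$
by the ideal generated by the vectors $(J^{e_\eta}_{-1})^{k_\eta+1}\1$. By
\eqref{eq:int}, $\W_k$ is a quotient of $\widetilde\W_k$.

\begin{Pro}\label{Pro:line}
Let $M$ be an integrable module which is the sum of its generalized
$L_0$-eigenspaces, with eigenvalues in $\Delta_0+\frac12\Z_{\geq0}$. Let
$\varpi\neq0$ be an integral weight of $\g^\natural$ and $r\in\frac12\Z$. For any
$(\mu,\Delta)$, only finitely many of the pairs $(\mu+N\varpi,\Delta+Nr)$,
$N\in\Z$, are weights of $M$.
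\end{Pro}
\begin{proof}
For a weight $(\mu,\Delta)$ of $M$ let $\mu_\eta$ be the components of $\mu$ along
the simple ideals; $\mu_\eta=0$ if $k_\eta=0$. The translations in the affine Weyl
group of $\g^\natural$ preserve the set of weights and the function
$\Delta-\Delta_0-\sum_{k_\eta>0}|\mu_\eta|^2/2k_\eta$. They move any $\mu$ into a
fixed bounded set. So this function is bounded below on the weights of $M$, and the
assertion follows.
\end{proof}

\begin{Pro}\label{Pro:self}
We have $\Ext^1_{\W_k}(B,B)=0$ for every simple $\W_k$-module $B$.
\end{Pro}
\begin{proof}
Let $0\to B\to E\to B\to0$ be exact and let $(\mu,\Delta)$ be the highest weight of
$B$. The sequence splits over $\affg^\natural$. Replacing a splitting by its
component of degree zero, we may assume that it preserves weights. Each mode $X$
then acts on $E=B\oplus B$ by a matrix
$\left(\begin{smallmatrix}X&\dot X\\0&X\end{smallmatrix}\right)$, with $\dot X=0$
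for the modes of the vertex subalgebra generated by the currents. The nilpotent part
of $L_0$ is a module endomorphism, so $\dot L_0$ is a scalar $t$.

Choose root vectors $u,v\in\g_{-1/2}$ with $\langle u,v\rangle=1$. They have
$\h^\natural$-weights $-\varpi$, $\varpi$, where $\varpi\neq0$. Put $X=G^u_{1/2}$
and $Z=G^v_{-1/2}$. By \eqref{eq:GG}, the upper right entry of $[X,Z]$ is
\begin{align*}
[X,\dot Z]+[\dot X,Z]=-2\kappa t.
\end{align*}
The four operators on the left preserve the sum of the weight spaces of $B$ of
weights $(\mu+N\varpi,\Delta+N/2)$, $N\in\Z$. This sum is non-zero, and it is
finite-dimensional by Proposition \ref{Pro:line}. Taking the trace on it gives $t=0$.

Hence the splitting lifts the highest weight vector of $B$ to a highest weight vector
of $E$. The submodule it generates has a one-dimensional space of weight
$(\mu,\Delta)$, so it is a complement to $B\subset E$.
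\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
Let $\alpha_j$ ($j\in\wh I$) be the simple roots of $\affg$, with
$\alpha_0=\delta-\theta$. Let $\wh\Phi_+$ be the set of positive roots, repeated
according to multiplicity, and $\wh W$ the Weyl group. For a weight $\xi$ put
$\xi_j=(\xi|\alpha_j)$. If $\xi$ has level $\kappa$, that is,
$\sum_ja_j\xi_j=\kappa$, let $M(\xi)$ and $L(\xi)$ be the Verma module and the
irreducible module of highest weight $\xi-\wh\rho$. Write $H$ for the BRST
reduction functor associated with $f_\theta$, so that $\W^k=H(V^k(\g))$.

\begin{Th}[{\cite[Theorem 6.3]{KW04}, \cite[\S6.7]{Ara05}}]\label{Th:H}$ $
\begin{enumerate}
\item The functor $H$ is exact on the category $\mathcal O$ of level $k$.
\item $\bM(\xi):=H(M(\xi))$ is the Verma module of $\W^k$ of highest weight
\begin{align*}
\Big(\lambda|_{\h^\natural},\
\frac{|\xi|^2-|\wh\rho|^2}{2\kappa}-\lambda(D+\theta^\vee/2)\Big),
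\qquad\lambda=\xi-\wh\rho,
\end{align*}
where $D$ is the degree operator.
\item $H(L(\xi))=0$ if $\xi_0\in\Z_{>0}$. For all other $\xi$, $H(L(\xi))$ is the
simple quotient $\bL(\xi)$ of $\bM(\xi)$.
\item If $E$ is a highest weight module and $\ch E=\sum c_{\xi}\ch M(\xi)$, then
$\ch H(E)=\sum c_{\xi}\ch\bM(\xi)$.
\end{enumerate}
\end{Th}

By (2), every Verma module of $\W^k$ is some $\bM(\xi)$, and
$\bM(\xi)\cong\bM(\xi')$ if and only if $\xi'\in\{\xi,s_0\xi\}+\C\delta$. So every
simple highest weight module is $\bL(\xi)$ for some $\xi$ with
$\xi_0\notin\Z_{>0}$. If $\xi$ is integral and $E$ is a quotient of $M(\xi)$, the
simple subquotients of $E$ have the form $L(\xi')$ with $\xi'\in\wh W\xi$
\cite{KK}. Hence those of $H(E)$ have the form $\bL(\xi')$ with $\xi'\in\wh W\xi$,
$\xi'_0\leq0$, and for these
\begin{align}\label{eq:mult}
[H(E):\bL(\xi')]=[E:L(\xi')].
\end{align}

Let $\xi$ be arbitrary and $E$ a quotient of $M(\xi)$. We normalize characters by
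dividing by the highest term of the Verma module, and write $x^\beta=e^{-\beta}$,
$x_j=x^{\alpha_j}$. Then $\ch E=P/\prod_{\beta\in\wh\Phi_+}(1-x^\beta)$, where
$P=\sum c_\beta x^\beta$ and $c_\beta=0$ unless $|\xi-\beta|^2=|\xi|^2$. On the root
lattice, restriction to $\h^\natural\oplus\C(D+\theta^\vee/2)$ has kernel
$\Z\alpha_0$. So we may regard $\ch H(E)$ as a power series in the $x_j$, $j\neq0$.
The lowering modes of the $J^a$ and of $\omega$ correspond to the
$\beta\in\wh\Phi_+$ with $(\beta|\alpha_0)=0$, and those of the $G^u$ to the
$\beta\in\wh\Phi_+$ with $(\beta|\alpha_0)=-1$. Theorem \ref{Th:H} thus gives
\begin{align}\label{eq:ch}
\ch H(E)=\Big(P\prod_{\beta\in\wh\Phi_+,\ (\beta|\alpha_0)\in\{0,-1\}}
(1-x^\beta)^{-1}\Big)\Big|_{x_0=1}.
\end{align}
The specialization is defined because each coset of $\Z\alpha_0$ contains at most
two $\beta$ with $c_\beta\neq0$.

For $Y\subsetneq\wh I$ let $\mf l_Y\subset\affg$ be the finite-dimensional
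semisimple subalgebra with diagram $Y$. The {\em $Y$-face} $E_Y$ of $E$ is the sum
of the weight spaces of weights in $\xi-\wh\rho-\sum_{j\in Y}\Z_{\geq0}\alpha_j$. It
is an $\mf l_Y$-module killed by the Chevalley generators $e_j$, $j\notin Y$. The
faces $M(\xi)_Y$ and $L(\xi)_Y$ are a Verma module of $\mf l_Y$ and its simple
quotient. When $0\in Y$ we define $H(E)_Y$ in the same way. The character of a face
is obtained by setting $x_j=0$ for all $j\notin Y$.

Denote by $*$ the unique neighbour of $0$ in $\wh I$. Then $a_*=2$, and the simple
roots of $\g^\natural$ are the $\alpha_j$ with $j\neq0,*$.

\begin{Pro}\label{Pro:integral}
If $\xi_0\notin\Z_{>0}$ and $\bL(\xi)$ is integrable, then
\begin{align}\label{eq:dom}
\xi_0\in\Z_{\leq0},\qquad\xi_j\in\Z_{>0}\quad\text{for all }j\neq0.
\end{align}
\end{Pro}
\begin{proof}
Integrability over $\g^\natural$ gives $\xi_j\in\Z_{>0}$ for $j\neq0,*$. Take
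$Y=\{0,*\}$, so that $\mf l_Y=\mf{sl}_3$. If $M(\xi)_Y$ were simple, then
$\ch\bL(\xi)_Y=(1-x_*)^{-1}$ by \eqref{eq:ch}, contrary to Proposition
\ref{Pro:line}. Hence $\xi_*$ or $\xi_0+\xi_*$ is a positive integer. Since
$\kappa\in\Z$ we also have $\xi_0+2\xi_*\in\Z$. In both cases it follows that
$\xi_0\in\Z$, so $\xi_0\leq0$ and $\xi_*\in\Z_{>0}$.
\end{proof}

Regard $\wh I$ as a tree with root $0$. Let $[0,j]$ be the path from $0$ to $j$, and
put $\beta_j=\sum_{l\in[0,j]}\alpha_l$. A {\em fork} is a subset
$Y=[0,p]\cup[0,q]$, where $p\neq q$ have the same parent. It is a diagram of type
$D_n$, $n=|Y|\geq4$, and we choose the usual coordinates for it, with
\begin{align*}
\alpha_0=\eps_1-\eps_2,\qquad\beta_p=\eps_1-\eps_n,\qquad\beta_q=\eps_1+\eps_n.
\end{align*}
Its highest root $\gamma=\eps_1+\eps_2$ is orthogonal to $\alpha_0$, contains
$\alpha_0$ with coefficient one, and satisfies $(\gamma|\alpha_j)\leq0$ for $j\neq*$.
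Therefore $\eta=\delta-\gamma$ is the highest root of a simple ideal of
$\g^\natural$. Distinct forks give distinct ideals. Every ideal arises, since the
number of forks and the number of ideals are both $3$ for $D_4$, $2$ for $D_l$
($l\geq5$), and $1$ in type $E$.

Let $\mf u\subset\mf l_Y$ be the abelian subalgebra with roots $-\eps_1\pm\eps_r$,
$2\leq r\leq n$, and let $S_Y=S(\mf u)$. If $\g$ acts locally finitely on a highest
weight module $E$, then $E_Y$ is a finitely generated $S_Y$-module.

\begin{Pro}\label{Pro:torsion}
Let $E$ be a highest weight $\affg$-module of level $k$ on which $\g$ acts locally
finitely. Then $H(E)$ is integrable if and only if $E_Y$ is a torsion $S_Y$-module
for every fork $Y$.
\end{Pro}
\begin{proof}
Fix a fork $Y$. Take a finite free resolution $S_Y\otimes F_\bullet$ of $E_Y$, graded
by the root lattice of $\mf l_Y$, and put $R=\sum_r(-1)^r\ch F_r$. Then
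\begin{align*}
\ch E_Y=R\prod_{r=2}^n(1-x^{\eps_1-\eps_r})^{-1}(1-x^{\eps_1+\eps_r})^{-1},
\end{align*}
and $R(1,\dots,1)$ is the rank of $E_Y$ over $S_Y$. The positive roots of $\mf l_Y$
with $(\beta|\alpha_0)\in\{0,-1\}$ are $\gamma$ and the $\eps_r\pm\eps_s$ with
$2\leq r<s$. So \eqref{eq:ch} becomes
\begin{align}\label{eq:face}
\ch H(E)_Y=\frac{R}{1-x^\gamma}\Big|_{x_0=1}.
\end{align}

Suppose that $H(E)$ is integrable. The series \eqref{eq:face} is supported on
finitely many rays of direction $\gamma$, so it is a polynomial by Proposition
\ref{Pro:line}. Hence $R(1,\dots,1)=0$, and $E_Y$ is torsion.

Conversely, suppose that $E_Y$ is torsion. Its support is a proper closed subset of
$\mf u^*=\C^{2n-2}$ which is stable under $SO_{2n-2}\times\C^\times$. It therefore
consists of isotropic vectors. Let $z\in\mf u^*$ take the value $1$ on the root
vectors for $-\alpha_0=-\eps_1+\eps_2$ and $-\gamma=-\eps_1-\eps_2$, and $0$ on the
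others. Then $z$ is not isotropic, so the fibre of $S_Y\otimes F_\bullet$ at $z$ is
exact. In the torus with coordinates $x_j$ ($j\in Y$), the subgroup
$T=\{x_0=x^\gamma=1\}$ fixes $z$. So this fibre is an exact complex of $T$-modules,
and $R$ vanishes on $T$. It follows that $R|_{x_0=1}$ is divisible by the square-free
Laurent polynomial $(1-x^\gamma)|_{x_0=1}$. By \eqref{eq:face}, $H(E)_Y$ is
finite-dimensional.

Now assume this for all forks. Let $E$ be a quotient of $M(\xi)$, and let $v$ be the
image in $H(E)$ of the highest weight vector of $\bM(\xi)$; it generates $H(E)$. The
vectors $(J^{e_\eta}_{-1})^Nv$ lie in the face of the fork corresponding to $\eta$,
so they vanish for large $N$. For $j\neq0,*$, the module $E$ is a quotient of
$M(\xi)/M(s_j\xi)$. Hence $H(E)$ is a quotient of $\bM(\xi)/\bM(s_j\xi)$, and
$(J_0^{f_j})^{\xi_j}v=0$. Thus every Chevalley generator of $\affg^\natural$ is
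nilpotent on $v$. It is also ad-nilpotent on each mode of $J^a$, $G^u$ and $\omega$,
and so it is locally nilpotent on $H(E)$.
\end{proof}

For simple $E$ the torsion condition is decided by the following result.

\begin{Th}[Bai-Xiao-Xie \cite{BXX}]\label{Th:BXX}
Let $y=\sum y_r\eps_r$ be an integral weight of $\mf{so}_{2n}$ with
$y_2>\dots>y_{n-1}>|y_n|$. The simple module of highest weight $y-\rho$ has
Gelfand-Kirillov dimension $0$ if $y_1>y_2$, dimension $2n-3$ if
$-|y_n|<y_1\leq y_2$, and dimension $2n-2$ if $y_1\leq-|y_n|$.
\end{Th}

Let $\mathcal P$ be the set of pairs $(i,\nu)$, where $i\in\wh I$ and $\nu$ is an
integral weight of level $\kappa$, taken modulo $\C\delta$, such that
\begin{align*}
\nu_i\geq0,\qquad\nu_j>0\quad\text{for all }j\neq i.
\end{align*}
Writing $\nu=\Lam-\Lam_i+\wh\rho$ identifies $\mathcal P$ with the set of pairs
$(i,\Lam)$ in Main Theorem. If $(i,\nu)$ and $(j,\nu)$ belong to $\mathcal P$ and
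$i\neq j$, then $\nu$ is regular, that is, all $\nu_l>0$. This forces
$\kappa\geq\sum a_l=h^\vee$, that is, $k\geq0$.

\begin{Pro}\label{Pro:simples}
The modules $\bL(w_i\nu)=H(L(w_i\nu))$, $(i,\nu)\in\mathcal P$, are pairwise
non-isomorphic, and they are exactly the integrable simple highest weight
$\W^k$-modules.
\end{Pro}
\begin{proof}
By Proposition \ref{Pro:integral} we need only consider $\bL(\xi)$ with $\xi$ as in
\eqref{eq:dom}. Two such weights give isomorphic modules only if they agree modulo
$\C\delta$. Put
\begin{align*}
\Sigma(\xi)=\{j\in\wh I;\ (\xi|\beta_j)\leq0\}.
\end{align*}
This set contains $0$ and is closed under taking parents. For a fork
$Y=[0,p]\cup[0,q]$, the module $L(\xi)_Y$ fails to be torsion if and only if its
Gelfand-Kirillov dimension is $2n-2$. By Theorem \ref{Th:BXX} this means that both
$p$ and $q$ lie in $\Sigma(\xi)$. By Proposition \ref{Pro:torsion}, $\bL(\xi)$ is
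therefore integrable if and only if $\Sigma(\xi)$ contains no fork, that is,
$\Sigma(\xi)=[0,i]$ for some $i$.

Since $\wh I$ is a simply laced tree, we have
\begin{align}\label{eq:w}
w_i\alpha_j=\begin{cases}
-\beta_i&\text{if }j=i,\\
\alpha_{j'}&\text{if $j$ is followed by $j'$ on }[0,i],\\
\beta_j&\text{if $j\notin[0,i]$ and the parent of $j$ lies on }[0,i],\\
\alpha_j&\text{otherwise}.
\end{cases}
\end{align}
Put $\nu=w_i^{-1}\xi$, so that $\nu_j=(\xi|w_i\alpha_j)$. If \eqref{eq:dom} holds and
$\Sigma(\xi)=[0,i]$, then $(i,\nu)\in\mathcal P$ by \eqref{eq:w}. Conversely let
$(i,\nu)\in\mathcal P$. The first two cases of \eqref{eq:w} give $\xi_j>0$ on
$[0,i]\setminus\{0\}$ and $(\xi|\beta_j)\leq0$ on $[0,i]$. In the third case we get
$(\xi|\beta_j)>0$, and hence $\xi_j>0$. In the last case $\xi_j=\nu_j>0$. So
\eqref{eq:dom} holds and $\Sigma(\xi)=[0,i]$.
\end{proof}

Let $\nu$ be regular dominant integral. For $x,y\in\wh W$, the module $L(y\nu)$
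occurs in $M(x\nu)$ if and only if $x\leq y$ in the Bruhat order, and then
$M(y\nu)\subset M(x\nu)$ \cite{KK}. Moreover
\begin{align}\label{eq:one}
[M(x\nu):L(w_j\nu)]=1\qquad\text{for }x\leq w_j.
\end{align}
Indeed, passing to faces we may compute this multiplicity in $\mf l_{[0,j]}$. There
it equals $P_{x,w_j}(1)$ by the Kazhdan-Lusztig theorem \cite[Chapter 8]{Hum}, and
$P_{x,w_j}=1$ because $w_j$ is a product of distinct simple reflections.

\begin{Pro}\label{Pro:ideal}
We have $\widetilde\W_k=\W_k$. Thus a $\W^k$-module is a $\W_k$-module if and only
if it is integrable.
\end{Pro}
\begin{proof}
Let $\nu$ be the dominant weight in $\wh W(k\Lam_0+\wh\rho)$. By \eqref{eq:mult} and
Proposition \ref{Pro:simples}, every integrable simple subquotient of $\W^k$ is
$\bL(w_j\nu)$ for some $j$ such that $(j,\nu)\in\mathcal P$ and
$[V^k(\g):L(w_j\nu)]\neq0$.

There is at most one such $j$. This is clear if $\nu$ is not regular. If $\nu$ is
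regular, then $k\geq0$ and $\nu=k\Lam_0+\wh\rho$. For $j\neq0$ the module $V^k(\g)$
is a quotient of $M(\nu)/M(s_j\nu)$, in which $L(w_j\nu)$ has multiplicity $1-1=0$
by \eqref{eq:one}. So $j=0$.

Hence every integrable simple subquotient of $\W^k$ is isomorphic to $\W_k$. If the
kernel of $\widetilde\W_k\to\W_k$ were non-zero, it would contain a highest weight
vector of positive conformal weight. This would give an integrable simple
subquotient not isomorphic to $\W_k$.
\end{proof}

Propositions \ref{Pro:simples} and \ref{Pro:ideal} prove part (2) of Main Theorem,
with $\bL_{i,\Lam}=\bL(w_i\nu)$.

We turn to extensions. Let $w_\circ$ be the longest element of the Weyl group of
$\g$. Then $-w_\circ$ extends to a diagram automorphism $\sigma$ of $\wh I$ fixing
$0$. The element $s_\theta w_\circ$ is the longest element of the Weyl group of
$\g^\natural$. Comparing highest weights, we see that the contragredient of
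$\bL(w_i\nu)$ is $\bL(w_{\sigma i}\sigma\nu)$. Consequently
\begin{align}\label{eq:dual}
\Ext^1_{\W_k}(\bL(w_i\nu),\bL(w_j\nu'))\cong
\Ext^1_{\W_k}(\bL(w_{\sigma j}\sigma\nu'),\bL(w_{\sigma i}\sigma\nu)).
\end{align}

\begin{Pro}\label{Pro:upper}
For $(i,\nu),(j,\nu')\in\mathcal P$, the space
$\Ext^1_{\W_k}(\bL(w_i\nu),\bL(w_j\nu'))$ has dimension at most one. It is zero
unless $\nu=\nu'$ and $i$, $j$ are adjacent.
\end{Pro}
\begin{proof}
Put $B=\bL(w_i\nu)$ and $A=\bL(w_j\nu')$, with lowest conformal weights
$\Delta_B,\Delta_A\in\mathbb Q$. By Proposition \ref{Pro:self} and \eqref{eq:dual} we
may assume that $A\not\cong B$ and $\Delta_B\leq\Delta_A$.

Let $0\to A\to E\to B\to0$ be an extension. The lowest components of $A$ and $B$ are
simple $\g^\natural$-modules, and they are non-isomorphic if $\Delta_A=\Delta_B$. So
the highest weight vector of $B$ has a unique lift to a $\g^\natural$-singular vector
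of the same weight in $E$. By uniqueness the lift is an eigenvector of $L_0$. It is
killed by the positive modes since $\Delta_B\leq\Delta_A$. Thus $\bM(w_i\nu)\to B$
lifts to $E$. Writing $\mathbf N$ for the kernel of $\bM(w_i\nu)\to B$, we obtain
\begin{align*}
\dim\Ext^1_{\W_k}(B,A)\leq\dim\Hom_{\W^k}(\mathbf N,A).
\end{align*}

Suppose that the right side is non-zero. Then $A$ is a subquotient of $\bM(w_i\nu)$,
so $\nu'=\nu$. As $i\neq j$, the weight $\nu$ is regular, and $w_i<w_j$ by
\eqref{eq:mult}. Hence $i\in[0,j]$. Let $i'$ be the vertex following $i$ on $[0,j]$.
Then $\bM(w_{i'}\nu)\subset\mathbf N$, and by \eqref{eq:mult} and \eqref{eq:one} both
modules contain $A$ with multiplicity one. So restriction embeds $\Hom(\mathbf N,A)$
in $\Hom(\bM(w_{i'}\nu),A)$. The latter space is $\C$ if $i'=j$ and zero otherwise.
\end{proof}

\begin{Pro}\label{Pro:lower}
If $\nu$ is regular dominant integral of level $\kappa$ and $i$, $j$ are adjacent,
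then $\Ext^1_{\W_k}(\bL(w_i\nu),\bL(w_j\nu))\neq0$.
\end{Pro}
\begin{proof}
By \eqref{eq:dual} we may assume that $i$ is the parent of $j$. Then $w_j=w_is_j$ and
$w_j\nu=w_i\nu-\nu_j\beta_j$. Put $M=M(w_i\nu)$.

For each fork $Y$ we choose an $\mf l_Y$-submodule $K^Y\subset M_Y$. If $j\notin Y$,
let $K^Y$ be the maximal proper submodule. If $j\in Y$, then $w_i<w_j$ are elements
of the Weyl group of $\mf l_Y$ whose lengths differ by one. So there is a non-split
extension of $L(w_i\nu)_Y$ by $L(w_j\nu)_Y$ in the category $\mathcal O$ of $\mf l_Y$
\cite[\S8.15]{Hum}. It is a highest weight module, and we write it as $M_Y/K^Y$. In
both cases the composition factors of $K^Y$ are of the form $L(y\nu)_Y$ with $y>w_i$
and $y\neq w_j$. In the first case $w_j$ is excluded because $\beta_j$ is not
supported on $Y$, and in the second by \eqref{eq:one}. Define
\begin{align*}
K=\sum_{l\neq0}M(s_lw_i\nu)+\sum_YU(\affg)K^Y\subset M,\qquad E=M/K.
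\end{align*}
For $l\neq0$ we have $s_lw_i>w_i$ by \eqref{eq:dom}, and $s_lw_i\neq w_j$ because
$\beta_j\neq\alpha_l$. Since $M_Y$ is killed by the $e_l$ with $l\notin Y$, a
composition series of $K^Y$ induces a filtration of $U(\affg)K^Y$ by highest weight
modules. Thus $K$ has a finite filtration by quotients of modules $M(y\nu)$ with
$y>w_i$, $y\neq w_j$. Comparing lengths, no such $y$ satisfies $y\leq w_j$. Therefore
$[E:L(w_j\nu)]=1$.

By construction $\g$ acts locally finitely on $E$. For each fork $Y$, the composition
factors of $E_Y$ are among $L(w_i\nu)_Y$ and $L(w_j\nu)_Y$. These are torsion by
Propositions \ref{Pro:torsion} and \ref{Pro:simples}. So $H(E)$ is a $\W_k$-module by
Propositions \ref{Pro:torsion} and \ref{Pro:ideal}. It has finite length, its head is
$\bL(w_i\nu)$, and by \eqref{eq:mult} it has $\bL(w_j\nu)$ as a composition factor.

The radical filtration of $H(E)$ now gives simple modules
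$\bL(w_i\nu)=B_0,B_1,\dots,B_m=\bL(w_j\nu)$ with $\Ext^1_{\W_k}(B_r,B_{r+1})\neq0$
for all $r$. By Proposition \ref{Pro:upper} they trace a walk from $i$ to $j$ in
$\wh I$. As $\wh I$ is a tree, one of the steps of this walk goes from $i$ to $j$.
\end{proof}

Propositions \ref{Pro:upper} and \ref{Pro:lower} prove part (3) of Main Theorem. A
regular dominant integral weight of level $\kappa$ exists if and only if $k\geq0$, so
part (1) follows in types $D$ and $E$.

Finally, let $\g$ be of any other type, with $\W_k$ lisse. By Theorem \ref{Th:AM} and
Proposition \ref{Pro:AG}, $k$ is admissible and not an integer, so $\W_k=H(L_k(\g))$
by \cite{Ara05}. By \cite{Ara15}, the associated variety of $L_k(\g)$ is the closure
of a nilpotent orbit $\mathbb O_k$, and that of $\W_k$ is the intersection of
$\overline{\mathbb O}_k$ with the Slodowy slice at $f_\theta$. This intersection is a
point, so $f_\theta\in\mathbb O_k$. The theorem of McRae below therefore shows that
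$\W_k$ is rational, which completes the proof of Main Theorem.

\begin{Th}[{\cite[Main Theorem 4]{McR}}]
If $k$ is admissible and $f\in\mathbb O_k$, then the simple $W$-algebra
$\W_k(\g,f)$ is rational.
\end{Th}

\end{document}
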